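# The Correlation Energy of a Two-Dimensional Mean-Field Fermi Gas: Coulomb Potential and Optimal Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the potentials $V\in L^2$ for which the random phase approximation gives the correlation energy of a two-dimensional mean-field Fermi gas. The formula holds if and only if $\sum_k|k|\hat V(k)^2<\infty$ and $\hat V(k)>-4\pi$ for all $k\ne0$. This includes the Coulomb potential $\hat V(k)\sim|k|^{-2}$, for which only an upper bound was known. In that case we obtain a remainder $O(N^{-1+\varepsilon})$, compared with a correlation energy of order $N^{-1/2}$. The proof combines a form bound on the interaction with a completion of squares.

*Key words:* Fermi gas, correlation energy, random phase approximation, Coulomb potential.

## 1. Introduction and Main Result

For three-dimensional fermions in the mean-field regime, the random phase approximation (RPA) is by now well understood. After the second-order analysis of [HPR20], the RPA formula for the correlation energy was proved for regular potentials with $\hat V\ge0$ in [BNPSS20, BNPSS21, BPSS23, CHN23a]. Christiansen, Hainzl and Nam [CHN23b, CHN24] then treated the Coulomb potential. For the three-dimensional gas in the thermodynamic limit, see the recent preprints [BLPS26, CMZ26].

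In two dimensions the mean-field coupling is not small relative to the kinetic energy. Casadei and Lill [CL26] proved the RPA formula, in the form predicted in [RK77], assuming $\hat V\ge0$ and $\sum_k|k|\hat V(k)<\infty$. They proved the upper bound for $\hat V\ge0$ and $V\in H^s$ with $s>1/2$, and left the lower bound for the Coulomb potential open. For attractive interactions, the leading order of the energy is studied in [Gam26].

In this article we prove the Coulomb lower bound and determine the exact range of validity of the formula. Let $V\in L^2(\mathbb T^2)$ be real and even, where $\mathbb T^2=[0,2\pi]^2$, and put $\hat V(k)=\int_{\mathbb T^2}V(x)e^{-ik\cdot x}dx$. On the antisymmetric space $L^2(\mathbb T^2)^{\otimes_{\rm a}N}$ consider
$$
H_N=\hbar^2\sum_{j=1}^N(-\Delta_{x_j})+\frac1N\sum_{i<j}V(x_i-x_j),\qquad \hbar=N^{-1/2}.
$$
We take $N=|B_F|$ with $B_F=\{p\in\mathbb Z^2:|p|<k_F\}$, and let $k_F\to\infty$. Let $E_{\rm GS}$ be the lowest eigenvalue of $H_N$. Let $E_{\rm FS}$ be the energy of the Slater determinant $\Omega$ of the plane waves with momenta in $B_F$. With $F(x)=\log(1+x)-x$, the RPA energy is
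$$
E^{\rm RPA}=\frac{\hbar}{\sqrt\pi}\,\mathcal I,\qquad
\mathcal I=\sum_{k\ne0}\frac{|k|}{\pi}\int_0^\infty F\Big(\frac{\hat V(k)}{4\pi}\Big(1-\frac{t}{\sqrt{1+t^2}}\Big)\Big)dt. \tag{1.1}
$$

**Theorem 1.1 (Correlation energy).** *Let $V\in L^2(\mathbb T^2)$ be real and even, and consider the condition*
$$
\sum_{k}|k|\hat V(k)^2<\infty\qquad\text{and}\qquad \hat V(k)>-4\pi\quad\text{for all }k\neq0. \tag{1.2}
$$

*(a) If (1.2) holds, then*
$$
E_{\rm GS}=E_{\rm FS}+E^{\rm RPA}+o(N^{-1/2}). \tag{1.3}
$$

*(b) Assume (1.2). If $V\in H^s$ for some $s>1/2$, the remainder in (1.3) is $O(N^{-1/2-a})$ for some $a>0$. If $V\in H^s$ for all $s<1$, in particular if $|\hat V(k)|\le C|k|^{-2}$, then for every $\varepsilon>0$*
$$
E_{\rm GS}=E_{\rm FS}+E^{\rm RPA}+O(N^{-1+\varepsilon}). \tag{1.4}
$$

*(c) If (1.2) fails, then $\liminf_{k_F\to\infty}N^{1/2}(E_{\rm GS}-E_{\rm FS})=-\infty$.*

*Proof.* Parts (a) and (b) are proved in Section 6.4. Part (c) follows from Propositions 6.4 and 6.5. ∎

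**Remarks.**

1. *Comparison with [CL26].* The hypothesis of their lower bound implies $V\in H^1$. Hence (1.4) covers that whole class, where the previous remainder was $O(N^{-1/2-a})$ with a small $a$. It also covers the repulsive Coulomb potential of any strength.

2. *On the conditions.* The value $-4\pi$ is where the Thomas–Fermi functional $2\pi\int\varrho^2+\frac12\iint\varrho V\varrho$ loses strict convexity. If $V\in H^{1/2}$ and $\min_{k\neq0}\hat V(k)=-4\pi$, then $E^{\rm RPA}$ is still finite. Nevertheless (1.3) fails, because a lattice effect lowers the energy by at least $cN^{-1/4}$ along a sequence of $N$.

3. *On the remainder.* We expect the exponent $-1$ in (1.4) to be optimal, since second-order exchange terms appear at that order. We do not prove this.

4. *Method and sources.* The main new ingredients are a form bound on the interaction by the $H^{1/2}$ norm of $V$ (Proposition 3.3), a bound on density fluctuations with the Thomas–Fermi constant (Lemma 4.2), and a control of the non-bosonizable terms by the completed squares (Proposition 6.2).

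   Completing squares with cubic operators is the method of [CHN24]. It is also used, with the same matrix equation as in Lemma 5.1, in [CMZ26]. Estimating cubic operators by their anticommutators goes back to [Bel62]; see [CHN23b, Chr23]. Our trial state, and the form of the bounds on its kernel, come from [CHN23b]. An artificial gap is used in [CL26], and the double commutator argument of Proposition 4.3 in [CHN23a, CL26].

Section 2 fixes notation. Section 3 proves the form bound and Section 4 the a priori estimates. In Section 5 we complete the squares, and in Section 6 we prove Theorem 1.1. Lattice point estimates are collected in Appendix A.

## 2. Mathematical Definitions

Fix $0<\varepsilon\le1/10$ and put $M=k_F^\varepsilon$. We always take $k_F$ large. Constants $C,c>0$ may depend on $V$ and $\varepsilon$, but not on $k_F$. We write $\langle O\rangle_\xi=\langle\xi,O\xi\rangle$, and $O^\#$ stands for $O$ or $O^*$.

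Let $v_k=(2\pi)^{-2}\hat V(k)$ for $k\ne0$ and $v_0=0$. The second condition in (1.2) then reads $v_k>-1/\pi$. We set $\|v\|_*^2=\sum_k|k|v_k^2$, and denote by $v^{\le R}$ and $v^{>R}$ the restrictions of $v$ to $|k|\le R$ and $|k|>R$.

Let $c_p$ annihilate the plane wave with momentum $p$. Put $a_p=c_p$ for $p\notin B_F$ and $a_p=c_p^*$ for $p\in B_F$, so that $a_p\Omega=0$. Let $n_p=a_p^*a_p$, $\mathcal N=\sum_pn_p$ and $\mathcal N_1=\mathcal N+1$. The component of a vector $\xi$ with $\mathcal N=n$ is denoted by $\xi_n$. The kinetic energy and its gapped version are
$$
T_0=\sum_p\big||p|^2-k_F^2\big|\,n_p,\qquad T=\sum_pe(p)n_p,\qquad e(p)=\max\big\{\big||p|^2-k_F^2\big|,M\big\}.
$$
With $\rho_k=\sum_qc_{q-k}^*c_q$ and $L_k=(B_F+k)\setminus B_F$, we have on the $N$-particle space
$$
N(H_N-E_{\rm FS})=T_0+W[v],\qquad W[v]=\frac12\sum_{k}v_k\big(\rho_k^*\rho_k-|L_k|\big). \tag{2.1}
$$
Let $E_{\rm c}(v)\le0$ be the lowest eigenvalue of (2.1). For fixed $N$, the form $W[v]$ on $H^1$ depends continuously on $v\in\ell^2$, by Sobolev's inequality. It therefore suffices to prove form bounds for finitely supported $v$.

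By Lemma A.1, at most $CE$ momenta satisfy $e(p)\le E$. So among $n$ excitations at least half have $e(p)\ge cn$, and
$$
0\le T-T_0\le CM^2,\qquad \mathcal N^2\le CT. \tag{2.2}
$$

### 2.1 Pair operators

For $p\in L_k$ define
$$
b_{k,p}=a_{p-k}a_p,\qquad X_{k,p}=b_{k,p}+b^*_{-k,-p},\qquad \lambda_{k,p}=e(p)+e(p-k).
$$
Then $X_{k,p}^*=X_{-k,-p}$ and $[b_{k,p},b_{k,q}^*]=\delta_{p,q}(1-n_p-n_{p-k})$. The lattice Lindhard function is
$$
\chi_k(\nu)=2\sum_{p\in L_k}\frac{\lambda_{k,p}}{\lambda_{k,p}^2+\nu^2},\qquad
\chi_k:=\chi_k(0)\le C\log\big(2+\min\{|k|,k_F\}\big), \tag{2.3}
$$
where the bound is proved in Lemma A.2. We write $b_k(f)=\sum_pf_pb_{k,p}$, $\bar b_k(f)=\sum_pf_pb_{-k,-p}^*$ and $B_k=b_k(1)$.

The canonical anticommutation relations (CAR) and the Cauchy–Schwarz inequality give the standard bounds (cf. [HPR20])
$$
\Big\|\Big(\sum_{r,s}\kappa_{rs}a_ra_s\Big)^{\#}\xi\Big\|\le C\|\kappa\|_2\|\mathcal N_1^{1/2}\xi\|, \tag{2.4}
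$$
$$
\|b_k(f)\xi\|^2\le\sum_p\frac{|f_p|^2}{\lambda_{k,p}}\,\langle T\rangle_\xi,\qquad
\|b_k(f)^*\xi\|^2\le\|b_k(f)\xi\|^2+\|f\|_2^2\|\xi\|^2. \tag{2.5}
$$

A *shift operator* with momentum $k$ and bounded symbol $y$ is an operator $Y=\sum_qy(q)c^*_{q-k}c_q$. We call a term *crossing* if exactly one of $q$ and $q-k$ lies in $B_F$. Write $Y=\langle Y\rangle_\Omega+Y^\times+Y^=$, where $Y^\times=b_k(f)+\bar b_k(f')$ collects the crossing terms. The operator $Y^=$ is the second quantization, with respect to the $a_p$, of an operator of norm at most $\|y\|_\infty$. Hence
$$
[Y^=,\mathcal N]=0,\qquad\|Y^=\xi\|\le\|y\|_\infty\|\mathcal N\xi\|. \tag{2.6}
$$

The commutator of two shift operators is again a shift operator. Its symbol is a difference of two products of translates of their symbols. The commutator $[a_r^\#,Y]$ is a single operator $a_s^\#$ multiplied by a number of modulus at most $\|y\|_\infty$.

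Put $D_k=\rho_k^=$. Then $\rho_k=B_k+B_{-k}^*+D_k$ and $D_k^*=D_{-k}$. Moreover
$$
[D_k,b_{k,p}^*]=[D_k,b_{-k,-p}]=0, \tag{2.7}
$$
because these commutators have momentum zero and contain only crossing terms.

### 2.2 Cubic operators

Let $(Y_{k,p})_{p\in L_k}$ be a family of shift operators that vanishes for all but finitely many $k$. We treat particles and holes together as follows.

- For $r\notin B_F$, write $k\sim r$ if $r\in L_k$, and put $r_k=r-k$ and $Y_k^r=Y_{k,r}$.
- For $r\in B_F$, write $k\sim r$ if $r+k\in L_k$, and put $r_k=r+k$ and $Y_k^r=-Y_{k,r+k}$.

In both cases let $\lambda_k^r=e(r)+e(r_k)$. For fixed $k$ the map $r\mapsto r_k$ is injective, and $\sum_{r:\,k\sim r}1/\lambda_k^r=\chi_k$. Define
$$
d_r=d_r[Y]=\sum_{k\sim r}a_{r_k}^*Y_k^r,\qquad\text{so that}\qquad\sum_re(r)a_r^*d_r=\sum_{k,p}\lambda_{k,p}b_{k,p}^*Y_{k,p}. \tag{2.8}
$$

**Lemma 2.1 (Anticommutator).** *Fix $r$ and put $Y_k=Y_k^r$ and $z_{lk}=[a_{r_l},Y_k]$. Then $\{d_r^*,d_r\}=\sum_{k\sim r}Y_k^*Y_k+\mathfrak E_r$, where*
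$$
\mathfrak E_r=\sum_{k,l\sim r}\Big(a_{r_k}^*[Y_k,Y_l^*]a_{r_l}-2\,{\rm Re}\;a_{r_k}^*Y_l^*z_{lk}-z_{kl}^*z_{lk}\Big). \tag{2.9}
$$

*Proof.* By the CAR, $d_r^*d_r=\sum_kY_k^*Y_k-\sum_{k,l}Y_l^*a_{r_k}^*a_{r_l}Y_k$. Insert $Y_l^*a_{r_k}^*=a_{r_k}^*Y_l^*+z_{kl}^*$ and $a_{r_l}Y_k=Y_ka_{r_l}+z_{lk}$. Then add $d_rd_r^*=\sum_{k,l}a_{r_k}^*Y_kY_l^*a_{r_l}$. ∎

We call the family *admissible* if, with real coefficients,
$$
Y_{k,p}=\sum_{q\in L_k}u_k(p,q)X_{k,q}+s_k(p)D_k,\qquad
|u_k(p,q)|\le\frac{C|v_k|}{\lambda_{k,p}+\lambda_{k,q}},\quad|s_k(p)|\le\frac{C|v_k|}{\lambda_{k,p}}. \tag{2.10}
$$
The symbol of $Y_{k,p}$ is then bounded by $C|v_k|/\lambda_{k,p}$, and its crossing part has $\ell^2$ norm at most $C|v_k|(\chi_k/\lambda_{k,p})^{1/2}$. By (2.2) and (2.4)–(2.6),
$$
\|Y_{k,p}^\#\xi\|^2\le Cv_k^2\Big\langle\frac{\chi_k\mathcal N_1}{\lambda_{k,p}}+\frac{\mathcal N^2}{\lambda_{k,p}^2}\Big\rangle_\xi,\qquad
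\|Y_{k,p}^\#\xi\|^2\le\frac{Cv_k^2}{\lambda_{k,p}^2}\big\langle(1+\chi_k)T+|L_k|\big\rangle_\xi. \tag{2.11}
$$
For admissible families, $\langle[Y_k^r,(Y_l^r)^*]\rangle_\Omega=0$. Indeed, for $k\ne l$ the commutator has nonzero momentum, and for $k=l$ we have $\|Y_{k,p}\Omega\|=\|Y_{k,p}^*\Omega\|$.

## 3. Bounding the Interaction

No sign condition is needed in this section, and the constants do not depend on $v$. The $N$-particle space carries equally many particles and holes. Normal ordering with respect to the $a_p$, together with (2.7), therefore gives $W=Q_{\rm B}+\mathcal E_1+\mathcal E_2+\mathbb X$ on this space, where
$$
Q_{\rm B}=\sum_kv_k\big(B_k^*B_k+{\rm Re}\,B_k^*B_{-k}^*\big),\qquad
\mathcal E_1=\frac12\sum_kv_k:\!D_k^*D_k\!:,\qquad
\mathcal E_2=2\,{\rm Re}\sum_kv_kB_k^*D_k,
$$
$$
\mathbb X=\sum_{p\in B_F}\Sigma(p)n_p-\sum_{p\notin B_F}\Sigma(p)n_p,\qquad\Sigma(p)=\sum_{q\in B_F}v_{p-q}.
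$$
Every set $S$ of $n$ nonzero lattice points satisfies $\sum_{k\in S}|k|^{-1}\le C\sqrt n$. So for every $R\ge0$, the Cauchy–Schwarz inequality gives
$$
\|\Sigma\|_\infty\le\|v^{\le R}\|_1+C\min\big\{k_F^{1/2}\|v^{>R}\|_*,\;k_F\|v^{>R}\|_2\big\}. \tag{3.1}
$$

**Lemma 3.1 (Non-bosonizable terms).** *For all $\xi$,*
$$
|\langle\mathcal E_1\rangle_\xi|\le C\|v\|_2\|\mathcal N\xi\|\|T^{1/2}\xi\|,\qquad
|\langle\mathcal E_2\rangle_\xi|\le C\|v\|_*\|\mathcal N_1\xi\|\|T^{1/2}\xi\|.
$$

*Proof.* As in [LL69], we freeze the position of one excitation. Put
$$
a_x^+=\frac1{2\pi}\sum_{p\notin B_F}e^{ip\cdot x}a_p,\qquad a_x^-=\frac1{2\pi}\sum_{p\in B_F}e^{-ip\cdot x}a_p,
$$
so that $D_k=\sum_\pm\pm\int e^{-ik\cdot x}(a_x^\pm)^*a_x^\pm dx$. With $B(x)=\sum_kv_ke^{ik\cdot x}B_k$ and $D(x)=\sum_kv_ke^{ik\cdot x}D_k$,
$$
\mathcal E_1=\frac12\sum_\pm\pm\int(a_x^\pm)^*D(x)^*a_x^\pm\,dx,\qquad
\mathcal E_2=2\,{\rm Re}\sum_\pm\pm\int(a_x^\pm)^*B(x)^*a_x^\pm\,dx.
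$$

To bound $D(x)$ we use Rumin's argument [Rum11, FLLS13]. Let $0\le\gamma\le1$ be the density matrix of the particles, or of the holes, in a normalized state. Let $\varrho$ be its density, and $\varrho_{>E}$ the density of its compression to $\{e>E\}$. By Lemma A.1, $\sqrt\varrho\le\sqrt{\varrho_{>E}}+\sqrt{CE}$. Therefore
$$
{\rm Tr}(e\gamma)=\int_0^\infty\!\!\int\varrho_{>E}\,dx\,dE\ge\int\!\!\int_0^\infty\big(\sqrt\varrho-\sqrt{CE}\big)_+^2dE\,dx=c\int\varrho^2.
$$
It follows that $|\langle D(x)\rangle_\eta|\le C\|v\|_2\|\eta\|\|T^{1/2}\eta\|$ for all $\eta$.

In each term of $B(x)$, move the operator with the larger value of $e$ to the right. Then $B(x)=\sum_{r,s}\kappa_{rs}a_sa_r$ with $e(r)\ge e(s)$. Since $\|\sum_s\kappa_{rs}a_s\|=\|\kappa_{r\cdot}\|_2$, we obtain
$$
\|B(x)\eta\|^2\le\sum_{r,s}\frac{|\kappa_{rs}|^2}{e(r)}\langle T\rangle_\eta\le\sum_kv_k^2\chi_k\,\langle T\rangle_\eta\le C\|v\|_*^2\langle T\rangle_\eta.
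$$
Apply these bounds to $\eta=a_x^\pm\xi_n$, and use
$$
\sum_\pm\int\|a_x^\pm\xi_n\|^2dx=n\|\xi_n\|^2,\qquad\sum_\pm\int\|T^{1/2}a_x^\pm\xi_n\|^2dx\le n\|T^{1/2}\xi_n\|^2.
$$
This bounds the two expectations by $C\|v\|_2\sum_nn\|\xi_n\|\|T^{1/2}\xi_n\|$ and $C\|v\|_*\sum_n(n+2)\|\xi_n\|\|T^{1/2}\xi_{n+2}\|$, respectively. ∎

**Lemma 3.2 (Bosonizable terms).** *We have $\pm Q_{\rm B}\le C\|v\|_*(T+k_F)$.*

*Proof.* Choose $u_k(p,q)=v_k/(\lambda_{k,p}+\lambda_{k,q})$ and $s_k=0$ in (2.10). Symmetrizing (2.8) in $p$ and $q$ gives $Q_{\rm B}=2\,{\rm Re}\sum_re(r)a_r^*d_r$. Hence, for $t>0$,
$$
\pm Q_{\rm B}\le tT+t^{-1}\sum_re(r)\{d_r^*,d_r\}.
$$
We show that the last sum is at most $C\|v\|_*^2(T+k_F)$. The choice $t=\|v\|_*$ then proves the lemma.

Let $\xi$ be normalized. We need three estimates. First, by (2.5), (2.3) and Lemma A.2,
$$
I_1:=\sum_{k,p}\lambda_{k,p}\|Y_{k,p}^\#\xi\|^2\le C\sum_kv_k^2\Big(\chi_k^2\langle T\rangle_\xi+\sum_{p,q}\frac1{\lambda_{k,p}+\lambda_{k,q}}\Big)\le C\|v\|_*^2\langle T+k_F\rangle_\xi.
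$$
Next, by the Cauchy–Schwarz inequality and Lemma A.1(b),
$$
I_2:=\sum_re(r)\Big(\sum_{k\sim r}\frac{|v_k|}{\lambda_k^r}\Big)^2\le\|v\|_*^2\sum_k\frac{\chi_k}{|k|}\le C\|v\|_*^2k_F,
$$
$$
I_3:=\sum_re(r)\sum_{k\sim r}\frac{\|\mathcal N^{1/2}a_{r_k}\xi\|^2}{|k|(\lambda_k^r)^2}\le\sum_s\|\mathcal N^{1/2}a_s\xi\|^2\sum_{r\ne s}\frac1{|r-s|e(r)}\le C\langle T\rangle_\xi.
$$

Now apply Lemma 2.1, multiply by $e(r)$ and sum over $r$. The terms $Y_k^*Y_k$ give $I_1$. The terms $z_{kl}^*z_{lk}$ give at most $I_2$.

Since $Y_k$ and $Y_l$ contain only crossing terms, $[Y_k,Y_l^*]$ contains none. By (2.6), the first term of (2.9) is thus bounded by
$$
2\sum_re(r)\Big(\sum_{k\sim r}\frac{|v_k|}{\lambda_k^r}\|\mathcal N^{1/2}a_{r_k}\xi\|\Big)^2\le2\|v\|_*^2I_3.
$$

In the second term of (2.9) write $Y_l^*z_{lk}=z_{lk}Y_l^*+[Y_l^*,z_{lk}]$. The commutator has norm at most $|v_kv_l|/(\lambda_k^r\lambda_l^r)$, so it contributes at most $2I_2$. The rest is bounded by
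$$
\sum_re(r)\sum_{l\sim r}\Big(\|Y_l^*\xi\|^2+\Big\|\sum_{k\sim r}z_{lk}^*a_{r_k}\xi\Big\|^2\Big).
$$
Here $z_{lk}^*$ is an annihilation operator $a_s$ multiplied by a number of modulus at most $|v_k|/\lambda_k^r$. For fixed $r$ and $k$, the index $s$ depends injectively on $l$. Apply the Cauchy–Schwarz inequality in $k$ with weight $|k|$, and then sum over $l$. This gives the bound $I_1+\|v\|_*^2I_3$. ∎

Combining both lemmas with (2.2), and with (3.1) for $R=0$, gives the main result of this section.

**Proposition 3.3 (Form bound).** *For every real and even $v$, on the $N$-particle space,*
$$
\pm W[v]\le C\|v\|_*(T+k_F).
$$

## 4. A Priori Estimates

Proposition 3.3 controls the high Fourier modes of $V$. For the finitely many remaining modes we need the sharp constant, in case they are attractive. For fixed $R$, let $\mathcal V$ be the real Hilbert space of vectors $(\phi_k)_{0<|k|\le R}$ with $\phi_{-k}=\bar\phi_k$. Put
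$$
\phi(x)=\sum_k\phi_ke^{ik\cdot x},\qquad\hat\phi=\sum_j\phi(x_j)=\sum_k\bar\phi_k\rho_k.
$$
In the next two lemmas, constants may depend on $R$ and $\eta$.

**Lemma 4.1 (External potentials).** *For $\eta>0$ and all $\phi\in\mathcal V$, on the $N$-particle space,*
$$
T_0+\hat\phi\ge-\tfrac12(\pi+\eta)\|\phi\|_2^2-Ck_F.
$$

*Proof.* **Case $\|\phi\|_2\ge k_F^{21/20}$.** We use coherent states as in [Lie81]. Take a real, even, normalized $\zeta\in C_c^\infty$ with small support, and put $\zeta_{z,p}(x)=\zeta(x-z)e^{ip\cdot x}$ for $z\in\mathbb T^2$ and $p\in\mathbb R^2$. Define $\tilde\phi\in\mathcal V$ by $\tilde\phi*\zeta^2=\phi$. If the support is small enough, then $\pi\|\tilde\phi\|_2^2\le(\pi+\eta/2)\|\phi\|_2^2$.

Let $0\le\gamma\le1$ have trace $N$, and put $m(z,p)=\langle\zeta_{z,p},\gamma\zeta_{z,p}\rangle\in[0,1]$. Then
$$
\begin{aligned}
{\rm Tr}(-\Delta+\phi-k_F^2)\gamma&=\iint\big(|p|^2+\tilde\phi(z)-k_F^2\big)m\,\frac{dz\,dp}{(2\pi)^2}-N\|\nabla\zeta\|_2^2\\
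&\ge-\frac1{8\pi}\int\big(k_F^2-\tilde\phi(z)\big)^2dz-CN=-\frac\pi2k_F^4-\frac\pi2\|\tilde\phi\|_2^2-CN.
\end{aligned}
$$
The trial density matrix $(2\pi)^{-2}\iint_{|p|<k_F}|\zeta_{z,p}\rangle\langle\zeta_{z,p}|\,dz\,dp$ shows that $\sum_{p\in B_F}(|p|^2-k_F^2)\le-\frac\pi2k_F^4+CN$. Subtracting gives the claim, because $N=o(\|\phi\|_2^2)$.

**Case $\|\phi\|_2\le k_F^{21/20}$.** For $t\in[0,1]$, take expectations in a ground state $\psi$ of $T_0+t\hat\phi$, and put $\Theta=\langle T\rangle^{1/2}$. By (2.2), (2.5) and (2.6), every shift operator with momentum of length at most $2R$ satisfies
$$
|\langle Y\rangle-\langle Y\rangle_\Omega|\le C\|y\|_\infty\Theta. \tag{4.1}
$$
Since $\langle T_0\rangle\le|\langle\hat\phi\rangle|$, it follows that $\Theta\le C(\|\phi\|_2+M)$.

Fix $0<|k|\le R$ and put $\nu=k_F^{11/20}$. Let $J$ be the shift operator with momentum $k$ and symbol
$$
f=\frac{\omega}{\max\{\omega^2,\nu^2\}},\qquad\omega(q)=|q|^2-|q-k|^2.
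$$
We evaluate the identity $\langle[T_0+t\hat\phi,J]\rangle=0$.

The commutator $[T_0,J]$ has symbol $-\omega f$. This equals $-1$ for $|\omega|\geq\nu$ and lies in $[-1,0]$ otherwise. The commutator $[\rho_{-l},J]$ has symbol $f(q)-f(q+l)=O(\nu^{-2})$. Its expectation in $\Omega$ is $-\delta_{k,l}\chi_k^f$, where $\chi_k^f=2\sum_{p\in L_k}f(p)$. Using (4.1), we obtain
$$
\big|\langle\rho_k\rangle+t\chi_k^f\phi_k\big|\le\sum_{|\omega(q)|\le\nu}|\langle c_{q-k}^*c_q\rangle|+C\|\phi\|_2\nu^{-2}\Theta.
$$

We have $|\langle c_{q-k}^*c_q\rangle|\le\min\{\|a_q\psi\|,\|a_{q-k}\psi\|\}$. By the Cauchy–Schwarz inequality and Lemma A.4(b), the sum is therefore $o(1)\Theta$. Also $\|\phi\|_2\nu^{-2}\le k_F^{-1/20}$. Finally, Lemma A.3 gives $0\le\chi_k^f\le(1+2M/\nu)\chi_k=\pi+o(1)$. Hence, uniformly in $t$ and $\phi$,
$$
\langle\hat\phi\rangle\ge-\pi t\|\phi\|_2^2-o(1)\big(\|\phi\|_2^2+M^2\big).
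$$
The lowest eigenvalue of $T_0+t\hat\phi$ is concave in $t$, vanishes at $t=0$, and has derivative $\langle\hat\phi\rangle$ almost everywhere. Integration over $t$ finishes the proof. ∎

**Lemma 4.2 (Density fluctuations).** *For $\eta>0$, on the $N$-particle space,*
$$
\sum_{0<|k|\le R}\rho_k^*\rho_k\le2(\pi+\eta)T_0+Ck_F.
$$

*Proof.* Regard $\rho=(\sum_je^{-ik\cdot x_j})_k$ as a $\mathcal V$-valued function of the positions. Take a real $\vartheta\in C_c^\infty(\mathcal V)$ supported in the unit ball, with $\int\vartheta^2=1$. For $\sigma^2=k_F$ and $\phi\in\mathcal V$, put $\vartheta_\phi=\sigma^{-\dim\mathcal V/2}\vartheta((\rho-\phi)/\sigma)$. These are symmetric functions of the positions, and
$$
\int\vartheta_\phi^2\,d\phi=1,\qquad\int\sum_j|\nabla_{x_j}\vartheta_\phi|^2d\phi\le CN\sigma^{-2}\le Ck_F.
$$
On the support of $\vartheta_\phi$ we have $\|\rho\|_2^2\le2\hat\phi-\|\phi\|_2^2+\sigma^2$. With $\beta=\pi+\eta$, the IMS localization formula yields
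$$
T_0-\frac{\|\rho\|_2^2}{2\beta}\ge\int\vartheta_\phi\Big(T_0-\frac{\hat\phi}\beta+\frac{\|\phi\|_2^2}{2\beta}\Big)\vartheta_\phi\,d\phi-Ck_F.
$$
By Lemma 4.1 applied to $-\phi/\beta$, the bracket is at least $-Ck_F$. ∎

**Proposition 4.3 (A priori bounds).** *Assume (1.2). Uniformly in $1\le R\le\infty$, on the $N$-particle space,*
$$
T_0+W[v^{\le R}]\ge cT-Ck_F. \tag{4.2}
$$
*For every normalized ground state $\psi$ of this operator, $\langle T\rangle_\psi\le Ck_F$. If $R<\infty$, then also*
$$
\langle\mathcal N^2T\rangle_\psi\le Ck_F\langle\mathcal N_1^2\rangle_\psi. \tag{4.3}
$$

*Proof.* Since $v_k\to0$, there is $\eta\in(0,1/2)$ such that $v_k\ge-(1-2\eta)/(\pi+\eta)$ for all $k$. By Proposition 3.3, we can fix $R_0$ such that the modes $|k|>R_0$ contribute at least $-\eta(T+k_F)$. By Lemma 4.2 and $|L_k|\le Ck_F|k|$, the remaining modes contribute at least $-(1-2\eta)T_0-Ck_F$. Together with (2.2), this proves (4.2). The bound on $\langle T\rangle_\psi$ follows because $E_{\rm c}\le0$.

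Now apply (4.2) to $\mathcal N\psi$. With $W=W[v^{\le R}]$, the eigenvalue equation gives
$$
c\langle\mathcal N^2T\rangle_\psi\le Ck_F\langle\mathcal N^2\rangle_\psi+\tfrac12\big|\langle[\mathcal N,[\mathcal N,W]]\rangle_\psi\big|.
$$
The function $\theta\mapsto\langle e^{-i\theta\mathcal N}We^{i\theta\mathcal N}\rangle_\psi$ is a trigonometric polynomial of degree at most four. By Proposition 3.3 it is bounded by $Ck_F$. So is its second derivative at zero, which is the double commutator up to sign. ∎

## 5. Completing the Squares

In Sections 5 and 6.1–6.3 we assume (1.2), and $v$ stands for $v^{\le R}$ with a finite $R$ that may depend on $k_F$. All constants are independent of $R$. Put
$$
\mathsf A=(1+\|v^{\le R}\|_1)\log k_F.
$$
We write $X\lesssim Y$ if $X\le C\mathsf A^mY$ with a numerical exponent $m$. In particular, $\chi_k\lesssim1$ and $\|v\|_1\lesssim1$.

For large $|k|$ we have $|v_k|\chi_k\le1/2$ by (2.3). For each of the finitely many other $k$, we have $\chi_k\to\pi$ by Lemma A.3. Hence
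$$
\epsilon_k(\nu):=1+v_k\chi_k(\nu)\ge c\qquad\text{for all }k\ne0,\ \nu\ge0. \tag{5.1}
$$

Fix $k$ and suppress it from the notation. On $\mathbb R^{L_k}$, let $h={\rm diag}(\lambda_p)$, let $\mathbf 1$ be the constant vector, and let $P=v|\mathbf 1\rangle\langle\mathbf 1|$. By (5.1), $\Gamma=h^{1/2}(h+2P)h^{1/2}$ is positive definite. Define
$$
U=h^{-1/2}\Gamma^{1/2}h^{-1/2},\qquad u=\tfrac12(U-1),\qquad s=v\,h^{-1}U^{-1}\mathbf 1.
$$

**Lemma 5.1 (Matrix elements).** *The coefficients $u$ and $s$ satisfy (2.10). For $|\theta|\le1$,*
$$
|(U^\theta-1)_{pq}|+|(\log U)_{pq}|\le\frac{C|v|}{\lambda_p+\lambda_q}. \tag{5.2}
$$
*Moreover,*
$$
hu+uh+2uhu=P,\qquad\langle s,hs\rangle=\frac v2-\frac v{2\epsilon(0)},\qquad{\rm Tr}(hu)=\frac1{2\pi}\int_0^\infty\log\epsilon(\nu)\,d\nu. \tag{5.3}
$$

*Proof.* The rank-one resolvent formula reads
$$
\frac1{\Gamma+\nu^2}=\frac1{h^2+\nu^2}-\frac2{\epsilon(\nu)}\,\frac{h^{1/2}}{h^2+\nu^2}P\frac{h^{1/2}}{h^2+\nu^2}.
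$$
Insert it into $\Gamma^{-1/2}=\frac2\pi\int_0^\infty(\Gamma+\nu^2)^{-1}d\nu$ and $\Gamma^{1/2}=\frac2\pi\int_0^\infty\big(1-\nu^2(\Gamma+\nu^2)^{-1}\big)d\nu$. This gives
$$
(U-1)_{pq}=\frac{4v}\pi\int_0^\infty\frac{\nu^2}{(\lambda_p^2+\nu^2)(\lambda_q^2+\nu^2)}\frac{d\nu}{\epsilon(\nu)},\qquad
(1-U^{-1})_{pq}=\frac{4v}\pi\int_0^\infty\frac{\lambda_p\lambda_q}{(\lambda_p^2+\nu^2)(\lambda_q^2+\nu^2)}\frac{d\nu}{\epsilon(\nu)},
$$
$$
(U^{-1}\mathbf 1)_p=\frac2\pi\int_0^\infty\frac{\lambda_p}{\lambda_p^2+\nu^2}\frac{d\nu}{\epsilon(\nu)}.
$$
Without the factor $1/\epsilon$, the first two integrals both equal $\pi/(2(\lambda_p+\lambda_q))$. By (5.1), this proves (2.10) and the bound on $U^{\pm1}-1$.

Put $A=1-U^{-1}$ if $v\ge0$, and $A=1-U$ if $v<0$. Then $A$ has nonnegative entries, and $0\le A<1$ as an operator. The matrices $U^\theta-1$ and $\log U$ are power series in $A$ without constant term, with coefficients of modulus at most one. Their entries are therefore dominated by those of $\sum_{m\ge1}A^m$, which is $U-1$ or $U^{-1}-1$. This proves (5.2).

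The identity $UhU=h+2P$ gives the first formula in (5.3). It also gives $\langle s,hs\rangle=v^2\langle\mathbf 1,(h+2P)^{-1}\mathbf 1\rangle$, and hence the second. Finally, the formula for $U-1$ yields ${\rm Tr}(hu)=-\frac1{2\pi}\int_0^\infty\nu\,\epsilon'(\nu)/\epsilon(\nu)\,d\nu$, and we integrate by parts. ∎

From now on, $Y_{k,p}$ and $d_r$ are built from these coefficients, and $\alpha_r=a_r+d_r$. The coefficients are invariant under $(k,p,q)\mapsto(-k,-p,-q)$, so $Y_{k,p}^*=Y_{-k,-p}$. Define
$$
E^{\rm lat}=\sum_k\Big({\rm Tr}(h_ku_k)-\frac{v_k}2|L_k|\Big)=\frac1{2\pi}\sum_k\int_0^\infty F\big(v_k\chi_k(\nu)\big)d\nu.
$$

**Proposition 5.2 (Sum of squares).** *We have*
$$
T+W[v]=E^{\rm lat}+\sum_re(r)\big(\alpha_r^*\alpha_r+d_rd_r^*\big)+\sum_k\frac{v_k}{2\epsilon_k(0)}D_k^*D_k-\mathfrak F,
$$
*where*
$$
\mathfrak F=\sum_re(r)\mathfrak E_r+\sum_{k,p}\lambda_{k,p}u_k(p,p)(n_p+n_{p-k}).
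$$

*Proof.* By (2.8) and Lemma 2.1,
$$
\sum_re(r)\big(\alpha_r^*\alpha_r+d_rd_r^*-\mathfrak E_r\big)=T+\sum_{k,p}\lambda_{k,p}\big(b_{k,p}^*Y_{k,p}+Y_{k,p}^*b_{k,p}+Y_{k,p}^*Y_{k,p}\big).
$$
Replace $(k,p)$ by $(-k,-p)$ in the middle term of the last sum. By (2.7),
$$
[Y_{k,p},b_{-k,-p}]=-u_k(p,p)(1-n_{-p}-n_{k-p}).
$$
The last sum therefore equals
$$
\sum_{k,p}\lambda_{k,p}\Big(X_{k,p}^*Y_{k,p}+Y_{k,p}^*Y_{k,p}-u_k(p,p)(1-n_p-n_{p-k})\Big).
$$

We expand the first two terms, viewing $X_k$ as a column vector. For $p\ne q$, the operators $X_{k,p}$ and $X_{k,q}^*$ commute. The symmetry $k\mapsto-k$ thus allows us to symmetrize $h_ku_k$. By (2.7), it also allows us to combine the two mixed terms in $Y^*Y$. We obtain
$$
\sum_k\Big(\tfrac12X_k^*(hu+uh+2uhu)X_k+X_k^*(Uhs)D_k+\langle s,hs\rangle D_k^*D_k\Big).
$$
By (5.3) and $Uhs=v_k\mathbf 1$, this equals $\sum_k\big(\frac{v_k}2\rho_k^*\rho_k-\frac{v_k}{2\epsilon_k(0)}D_k^*D_k\big)$. ∎

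**Lemma 5.3 (Error terms).** *For all $\xi$,*
$$
\sum_re(r)|\langle\mathfrak E_r\rangle_\xi|\lesssim\langle\mathcal N_1\rangle_\xi,\qquad|\langle\mathfrak F\rangle_\xi|\lesssim\langle\mathcal N_1\rangle_\xi.
$$

*Proof.* Fix $r$ and $k,l\sim r$, and write $\lambda_k=\lambda_k^r$. We have $\|z_{lk}\|\le C|v_k|/\lambda_k$. The symbol of $[Y_k,Y_l^*]$ is bounded by $C|v_kv_l|/(\lambda_k\lambda_l)$.

A crossing entry of this commutator is built from products of one crossing and one non-crossing entry. The crossing part of its symbol therefore has $\ell^2$ norm
$$
\lesssim|v_kv_l|\big(\lambda_k^{-1/2}\lambda_l^{-1}+\lambda_k^{-1}\lambda_l^{-1/2}\big).
$$
In the first two terms of (2.9), split $[Y_k,Y_l^*]$ and $Y_l^*$ into crossing and non-crossing parts. Bound the former by (2.4) and the latter by (2.6). Since $e(r)\le\min\{\lambda_k,\lambda_l\}$, the expectation of each summand in (2.9), multiplied by $e(r)$, is in modulus
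$$
\lesssim|v_kv_l|\Big((\lambda_k\lambda_l)^{-1/2}\|\mathcal N_1^{1/2}\xi\|^2+\big(\lambda_k^{-1/2}+\lambda_l^{-1/2}\big)\|a_{r_k}\xi\|\|\mathcal N_1^{1/2}\xi\|\Big).
$$
Sum over $r$ by the Cauchy–Schwarz inequality, and then over $k$ and $l$. This proves the first bound. The second follows because $|\lambda_{k,p}u_k(p,p)|\le C|v_k|$. ∎

## 6. Proof of Theorem 1.1

The symbol $\lesssim$ is used only finitely often. We may therefore fix $\delta=\delta(\varepsilon)\in(0,1/2)$ such that the condition
$$
\mathsf A\le k_F^\delta \tag{6.1}
$$
makes every factor $\mathsf A^m$ below at most $M^{1/8}$.

### 6.1 Evaluation of the Trace

Let $\mathcal I(v)$ be the sum in (1.1), with $\hat V(k)/(4\pi)=\pi v_k$. Define
$$
\chi_k^{\rm c}(\nu)=\pi\Big(1-\frac t{\sqrt{1+t^2}}\Big),\qquad t=\frac\nu{2k_F|k|}.
$$
Then $k_F\mathcal I(v)=\frac1{2\pi}\sum_k\int_0^\infty F(v_k\chi_k^{\rm c}(\nu))\,d\nu$.

**Lemma 6.1.** *We have $|E^{\rm lat}-k_F\mathcal I(v)|\le CM\log k_F\sum_k|k|^2v_k^2$.*

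*Proof.* For $x,y\ge-1+c$ we have $|F(x)-F(y)|\le C(|x|+|y|)|x-y|$. Now use (5.1), (2.3) and Lemma A.3. ∎

### 6.2 Lower Bound

**Proposition 6.2.** *If (6.1) holds, then $E_{\rm c}(v)\ge E^{\rm lat}-CM^3$.*

*Proof.* We take expectations in a normalized ground state $\psi$ of $T_0+W[v]$. Put $\Lambda=M^{1/4}$ and
$$
\mathcal S=\sum_re(r)\|\alpha_r\psi\|^2,\qquad G=\sum_r\min\{e(r),\Lambda\mathcal N\}\,n_r.
$$
The counting argument for (2.2) also gives $\mathcal N^2\le CG$. We show that $G$ controls the errors in Proposition 5.2, and that $\mathcal S$ controls $G$.

**Step 1.** We claim that, uniformly in $k$,
$$
\|D_k\psi\|^2+\langle\mathcal N_1\rangle\le C\Lambda^{-1}\langle G+1\rangle+C\Lambda^3. \tag{6.2}
$$
Write $D_k=d\Gamma(A)$ with respect to the $a_p$, where $\|A\|\le1$. Consider a sector with $1\le n\le k_F^{3/5}$. Let $\Pi$ project onto $\{e>\Lambda n\}$, and split
$$
A=\Pi^\perp A\Pi^\perp+A\Pi+\Pi A\Pi^\perp.
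$$

By Lemma A.4(a), the first part satisfies
$$
\|d\Gamma(\Pi^\perp A\Pi^\perp)\|^2\le C\Lambda n\Big(1+\frac{\Lambda^4n^4}{k_F^2}\Big)\le C\big(\Lambda n+\Lambda^5k_F^{-1/5}n^2\big).
$$
For any contraction $A'$, the Cauchy–Schwarz inequality over the $n$ excitations gives
$$
\|d\Gamma(A'\Pi)\psi_n\|^2\le n\langle d\Gamma(\Pi)\rangle_{\psi_n}\le\Lambda^{-1}\langle G\rangle_{\psi_n}.
$$
This bounds the second part. It also bounds the third up to an extra term $n\|\psi_n\|^2$, because $\|d\Gamma(A')\psi_n\|^2\le\|d\Gamma(A'^*)\psi_n\|^2+n\|\psi_n\|^2$.

By (2.2) and (4.3), the sectors with $n>k_F^{3/5}$ contribute at most $k_F^{-6/5}\langle\mathcal N^4\rangle\le Ck_F^{-1/5}\langle\mathcal N_1^2\rangle$. Now (6.2) follows from $\Lambda^6\le k_F^{1/5}$ and $\Lambda n\le\Lambda^{-1}n^2+\Lambda^3$.

**Step 2.** We claim that
$$
\langle G\rangle\le4\mathcal S+CM^3. \tag{6.3}
$$
Put $m_r(n)=\min\{e(r),\Lambda n\}$, so that $\langle G\rangle=\sum_r\|m_r(\mathcal N_1)^{1/2}a_r\psi\|^2$. Insert $a_r=\alpha_r-d_r$, and note that $d_r$ changes $\mathcal N$ by at most three. This gives
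$$
\langle G\rangle\le2\mathcal S+C\sum_n\sum_rm_r(n+4)\|d_r\psi_n\|^2.
$$
By Lemmas 2.1 and 5.3, the last sum is
$$
\lesssim\langle\mathcal N_1\rangle+\sum_n\sum_{k,p}\min\{\lambda_{k,p},\Lambda(n+1)\}\|Y_{k,p}\psi_n\|^2.
$$

For $\lambda_{k,p}\le k_F/M$ we use the first bound in (2.11). The geometric mean of two bounds in Lemma A.2(c) gives $\sum_{\lambda_{k,p}\le k_F/M}\lambda_{k,p}^{-1}\lesssim|k|M^{-1/2}$. These terms therefore contribute
$$
\lesssim\Lambda\langle\mathcal N_1^2\rangle\sum_kv_k^2|k|M^{-1/2}\le CM^{-1/4}\langle\mathcal N_1^2\rangle.
$$

For $\lambda_{k,p}>k_F/M$ we use the second bound in (2.11), and $\sum\lambda_{k,p}^{-2}\le\chi_kM/k_F$ for the sum over these $p$. By the Cauchy–Schwarz inequality and Proposition 4.3, these terms contribute
$$
\lesssim\frac{\Lambda M}{k_F}\langle\mathcal N_1(T+k_F)\rangle\le C\Lambda M\langle\mathcal N_1^2\rangle^{1/2}.
$$
Using (6.1) and $\mathcal N^2\le CG$, we conclude
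$$
\langle G\rangle\le2\mathcal S+CM^{-1/8}\langle G+1\rangle+CM^{11/8}\langle G+1\rangle^{1/2},
$$
which implies (6.3).

**Step 3.** Combine (2.2), Proposition 5.2 and Lemma 5.3 with (6.1)–(6.3). This gives
$$
E_{\rm c}(v)\ge E^{\rm lat}+\mathcal S-CM^{-1/8}(\mathcal S+M^3)-CM^2.
$$
For large $k_F$ the coefficient of $\mathcal S$ is positive. ∎

### 6.3 Upper Bound

**Proposition 6.3.** *We have $E_{\rm c}(v)-E^{\rm lat}\lesssim1$.*

*Proof.* Let $K_k=-\frac12\log U_k$, and put
$$
\mathcal B=\frac12\sum_{k,p,q}K_k(p,q)\,b_{k,p}^*b_{-k,-q}^*,\qquad\mathcal K=\mathcal B-\mathcal B^*,\qquad\Psi_t=e^{t\mathcal K}\Omega.
$$
Our trial state is $\Psi_1$. Below, $e_p$ denotes the standard basis of $\mathbb R^{L_k}$.

**Step 1: the number of excitations.** The operator $\tau_r=[a_r,\mathcal K]$ equals $d_r$ for the family $\bar b_k(K_ke_p)$. It has the form $\sum_{i,j,l}t_{ijl}a_i^*a_j^*a_l^*$. Let $t_r$ be the $\ell^2$ norm of its coefficients. By (5.2) and (2.3),
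$$
\|K_k\|_{\rm HS}\le C|v_k|\chi_k,\qquad\sum_rt_r^2\le2\sum_k\|K_k\|_{\rm HS}^2\le C.
$$
We may take the coefficients antisymmetric. With $\pi_i=\sum_{j,l}t_{ijl}a_j^*a_l^*$ and $\sigma_{ij}=\sum_lt_{ijl}a_l^*$, the CAR give
$$
\{\tau_r^*,\tau_r\}=9\sum_i\pi_i\pi_i^*-18\sum_{i,j}\sigma_{ij}\sigma_{ij}^*+6\|t\|_2^2.
$$
By (2.4), it follows that
$$
\|\tau_r^\#\xi\|\le Ct_r\|\mathcal N_1^{1/2}\xi\|. \tag{6.4}
$$
Since $4\mathcal B=\sum_ra_r^*\tau_r$, we get $\|\mathcal B\xi_n\|\le C(n+1)\|\xi_n\|$. Hence $\frac d{dt}\langle\mathcal N_1^m\rangle_{\Psi_t}\le C_m\langle\mathcal N_1^m\rangle_{\Psi_t}$, and
$$
\langle\mathcal N_1^m\rangle_{\Psi_t}\le C_m\qquad(0\le t\le1,\ m\in\mathbb N). \tag{6.5}
$$

**Step 2: the bosonization error.** For real $f$, put
$$
\mathcal R_k(f)=[b_k(f),\mathcal K]-\bar b_k(K_kf),\qquad\bar{\mathcal R}_k(f)=[\bar b_k(f),\mathcal K]-b_k(K_kf).
$$
From $[b_{k,p},\mathcal K]=\{a_{p-k},\tau_p\}-\tau_pa_{p-k}+\tau_{p-k}a_p$ we obtain
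$$
\mathcal R_k(f)=\sum_pf_p\big(\tau_{p-k}a_p-\tau_pa_{p-k}\big)+\sum_l\sum_pf_pK_l(p,k+l-p)\,a_{p-l}^*a_{p-k-l}^*,
$$
where $K_l$ is extended by zero outside $L_l\times L_l$. Bound the first sum by (6.4), and the second by (2.4) for each $l$. This gives $\|\mathcal R_k(f)\xi\|\lesssim\|f\|_\infty\|\mathcal N_1\xi\|$.

Since $\mathcal R_k(f)$ changes $\mathcal N$ by exactly two, its adjoint obeys the same bound. The operator $\bar{\mathcal R}_k(f)$ is such an adjoint, with $-k$ in place of $k$. By (6.5),
$$
\|\mathcal R_k(f)\Psi_t\|+\|\bar{\mathcal R}_k(f)\Psi_t\|\lesssim\|f\|_\infty. \tag{6.6}
$$

**Step 3: the squares.** If $O(0)\Omega=0$, differentiation of $e^{-t\mathcal K}O(t)\Psi_t$ gives
$$
\|O(1)\Psi_1\|\le\int_0^1\big\|\big(\dot O(t)+[O(t),\mathcal K]\big)\Psi_t\big\|\,dt. \tag{6.7}
$$
Apply this first to
$$
\beta_{k,t}(f)=b_k\big(\cosh(tK_k)f\big)-\bar b_k\big(\sinh(tK_k)f\big).
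$$
Here $\dot O+[O,\mathcal K]=\mathcal R_k(\cosh(tK_k)f)-\bar{\mathcal R}_k(\sinh(tK_k)f)$. For $f=(U_k^{1/2}-1)e_p$, the entries of $e^{\pm tK_k}f$ are at most $C|v_k|/\lambda_{k,p}$ in modulus, by (5.2). Hence
$$
\big\|\beta_{k,1}\big((U_k^{1/2}-1)e_p\big)\Psi_1\big\|\lesssim|v_k|/\lambda_{k,p}. \tag{6.8}
$$

Next let $Z_{k,p}(t)=\beta_{k,t}(e_p)-b_{k,p}$, and take $O(t)=a_r+d_r[Z(t)]$. We have
$$
\dot Z_{k,p}+[Z_{k,p},\mathcal K]=-\bar b_k(K_ke_p)+\mathcal R_k\big((\cosh(tK_k)-1)e_p\big)-\bar{\mathcal R}_k\big(\sinh(tK_k)e_p\big).
$$
In $\dot O+[O,\mathcal K]$, the first term on the right cancels $[a_r,\mathcal K]=\tau_r$. The other two are bounded by (5.2) and (6.6). The only further term is $\sum_{k\sim r}\tau_{r_k}^*Z_k^r$, which we bound by (6.4), (2.4), (5.2) and (6.5). Thus
$$
\big\|\big(a_r+d_r[Z(1)]\big)\Psi_1\big\|\lesssim\sum_{k\sim r}|v_k|\Big(\frac1{\lambda_k^r}+\frac{t_{r_k}}{(\lambda_k^r)^{1/2}}\Big). \tag{6.9}
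$$

Since $e^{-K_k}=U_k^{1/2}$, we have
$$
Y_{k,p}-Z_{k,p}(1)=\beta_{k,1}\big((U_k^{1/2}-1)e_p\big)+s_k(p)D_k.
$$
By (6.8) and (6.5), the bound (6.9) therefore also holds for $\|\alpha_r\Psi_1\|$. The Cauchy–Schwarz inequality in $k$ gives
$$
\sum_re(r)\|\alpha_r\Psi_1\|^2\lesssim\sum_k|v_k|\Big(\chi_k+\sum_rt_r^2\Big)\lesssim1.
$$
Similarly, (2.11) gives $\|d_r^*\Psi_1\|\lesssim\sum_{k\sim r}|v_k|(\lambda_k^r)^{-1/2}\|\mathcal N_1a_{r_k}\Psi_1\|$. Hence $\sum_re(r)\|d_r^*\Psi_1\|^2\lesssim\langle\mathcal N^3\rangle_{\Psi_1}\le C$.

The remaining terms in Proposition 5.2 are $\lesssim1$ by (2.6), Lemma 5.3 and (6.5). Since $T_0\le T$, the claim follows. ∎

### 6.4 Removing the Cutoff

We now return to the full potential $v$. By Proposition 4.3, the ground states for $v$ and for $v^{\le R}$ both satisfy $\langle T\rangle\le Ck_F$. Use each as a trial state for the other problem. Proposition 3.3 then gives
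$$
|E_{\rm c}(v)-E_{\rm c}(v^{\le R})|\le Ck_F\|v^{>R}\|_*.
$$
Also $|\mathcal I(v)-\mathcal I(v^{\le R})|\le C\|v^{>R}\|_*^2$. Since $|k_F-\sqrt{N/\pi}|\le1$, we have $NE^{\rm RPA}=k_F\mathcal I(v)+O(1)$. Whenever (6.1) holds, Lemma 6.1 and Propositions 6.2 and 6.3 therefore yield
$$
N\big|E_{\rm GS}-E_{\rm FS}-E^{\rm RPA}\big|\le Ck_F\|v^{>R}\|_*+CM^3+CM\log k_F\sum_{|k|\le R}|k|^2v_k^2. \tag{6.10}
$$

For part (a), divide by $k_F$, let $k_F\to\infty$ with $R$ fixed, and then let $R\to\infty$.

If $V\in H^s$ with $s>1/2$, take $R=k_F^{\delta/2}$. Then $\|v^{\le R}\|_1\le CR^{1/2}$, so (6.1) holds. The last sum in (6.10) is at most $CR$, and $\|v^{>R}\|_*\le CR^{1/2-s}$. This proves the first claim in (b).

If $V\in H^s$ for all $s<1$, take $R=k_F^4$. Then $\|v^{>R}\|_*\le CR^{-1/4}=Ck_F^{-1}$. Both $\|v^{\le R}\|_1$ and the last sum in (6.10) grow more slowly than any positive power of $k_F$. So (6.1) holds, and (6.10) is $O(k_F^{3\varepsilon})$. As $\varepsilon$ is arbitrary, this proves (1.4). ∎

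### 6.5 Necessity of the Conditions

**Proposition 6.4.** *If $v\in\ell^2$ and $\|v\|_*=\infty$, then $E_{\rm c}(v)/k_F\to-\infty$.*

*Proof.* Fix $R$ and $\theta\in(0,1)$. We use the trial state $\Omega+\Phi$, where
$$
\Phi=-\theta\sum_{0<|k|\le R}\frac{v_k}{|L_k|}B_k^*B_{-k}^*\Omega.
$$
Put $\sigma=\sum_{|k|\le R}v_k^2|L_k|$. By Lemma A.2(a), $\sigma\ge ck_F\|v^{\le R}\|_*^2$. Below, the symbols $O$ and $o$ may depend on $R$, but $C$ does not.

By the CAR,
$$
B_lB_k^*B_{-k}^*\Omega=(\delta_{l,k}+\delta_{l,-k})|L_k|B_{-l}^*\Omega-\sum_{p-q=k+l}a_q^*a_{p-k}^*\Omega-\sum_{p-q=k-l}a_p^*a_{q+k}^*\Omega,
$$
where $p\in L_k$ and $q\in L_{-k}$. Each of the two sums consists of at most $|L_k|$ orthonormal vectors. As $l$ varies, each has $|L_k|^2$ terms in total. Hence $B_l\Phi=-2\theta v_l^{\le R}B_{-l}^*\Omega+\eta_l$, with
$$
\sum_l\|\eta_l\|^2=O(1),\qquad\sum_l|\langle B_{-l}^*\Omega,\eta_l\rangle|^2=O(k_F).
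$$
This gives
$$
\langle\Omega,W\Phi\rangle=-\theta\sigma+O(k_F^{1/2}),\qquad\|\Phi\|^2\le C,\qquad\sum_l|v_l|\|B_l\Phi\|^2\le C\theta^2\sigma+O(1).
$$

Let $\omega_k(p)=|p|^2-|p-k|^2$, which is at most $C|L_k|$ on $L_k$. From $[T_0,B_k^*]=b_k(\omega_k)^*$ we get
$$
\langle T_0\rangle_\Phi=-2\theta\sum_{0<|k|\le R}\frac{v_k}{|L_k|}\big\langle B_{-k}\Phi,b_k(\omega_k)^*\Omega\big\rangle\le C\theta^2\sigma+O(k_F^{1/2}).
$$
Since $\mathcal N\Phi=4\Phi$, the term $\mathcal E_2$ does not contribute. By Lemma 3.1 and (3.1), $\langle\mathcal E_1+\mathbb X\rangle_\Phi=o(k_F)$. Altogether,
$$
\langle T_0+W\rangle_{\Omega+\Phi}\le(-2\theta+C\theta^2)\sigma+o(k_F).
$$
For small $\theta$, this gives $\limsup E_{\rm c}(v)/k_F\le-c\|v^{\le R}\|_*^2$ with $c$ independent of $R$. Now let $R\to\infty$. ∎

**Proposition 6.5.** *Suppose that $\|v\|_*<\infty$ and $v_k\le-1/\pi$ for some $k\ne0$. Then $E_{\rm c}(v)\le-ck_F^{3/2}$ along a sequence $k_F\to\infty$.*

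*Proof.* We use the rows parallel to $k$, and the notation $\ell$ and $r(y)$, from Appendix A.2. Take $k_F=\ell m+\eta$ with integers $m\to\infty$ and a small fixed $\eta\in(0,\ell)$. A row at height $|y|<k_F$ contains $n=2r(y)/|k|+O(1)$ points of $B_F$.

We have $r(y)^2\ge k_F(k_F-|y|)\ge\eta k_F$. Summing over these rows gives $\sum n^{-2}=O(k_F^{-1}\log k_F)$ and $\sum n^{-3}=O(k_F^{-3/2})$. Moreover,
$$
Z:=\sum_{\rm rows}\frac1{|k|^2n}=\frac\ell2\sum_{y\in\ell\mathbb Z,\,|y|<k_F}\frac1{r(y)}+O\Big(\frac{\log k_F}{k_F}\Big).
$$
The two outermost heights contribute at least $\ell/\sqrt{2\eta k_F}$. By monotonicity of $r$ in $|y|$, the others contribute at least
$$
\frac12\int_{|y|\le k_F-2}\frac{dy}{r(y)}\ge\frac\pi2-3k_F^{-1/2}.
$$
For small $\eta$ we thus have $\frac\pi2+k_F^{-1/2}\le Z\le C$.

Put $b=\eta k_F/2$, and for each row put $a=b/(|k|^2n^2)\le1/2$. Write the occupied points of the row as $p_0+jk$, with $j=-\frac{n-1}2,\dots,\frac{n-1}2$. Replace the corresponding plane waves by
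$$
\frac1{2\pi}\sqrt{1+a\cos(k\cdot x)}\;\exp\big(i(p_0+jk)\cdot x+ija\sin(k\cdot x)\big).
$$
These functions have Fourier support in their own row. They are orthonormal, as the substitution $\theta\mapsto\theta+a\sin\theta$ shows. We take expectations in their Slater determinant.

A direct computation shows that the kinetic energy of a row increases by at most $|k|^2(a^2n^3/8+na^2)$. The density of the row is $(2\pi)^{-2}n(1+a\cos(k\cdot x))$. Hence
$$
\langle T_0\rangle\le\frac{b^2Z}8+O(k_F^{1/2}),\qquad\langle\rho_{\pm k}\rangle=\frac{bZ}2,
$$
and $\langle\rho_l\rangle=0$ for all other $l\ne0$. By (2.2), $\langle\mathcal N\rangle\le Ck_F$.

Let $Q$ be the difference between the density matrices of this state and of $\Omega$. With $\tilde V(x)=\sum_lv_le^{il\cdot x}$, Wick's rule gives
$$
\langle W\rangle=\frac{v_kb^2Z^2}4+\langle\mathbb X\rangle-\frac12\iint\tilde V(x-x')|Q(x,x')|^2dx\,dx'.
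$$
By (3.1), $\|\Sigma\|_\infty=o(k_F^{1/2})$, so $\langle\mathbb X\rangle=o(k_F^{3/2})$.

Both density matrices are projections, so $(Q^2)_{pp}=\langle n_p\rangle$. Thus $\|Q\|_{\rm HS}^2\le Ck_F$ and $\|(1-\Delta)^{1/2}Q\|_{\rm HS}^2\le Ck_F^3$. Split $\tilde V$ at frequency $k_F$, and use $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$ for the high part. The double integral is then bounded by
$$
Ck_F\|v^{\le k_F}\|_1+Ck_F^2\|v^{>k_F}\|_2=o(k_F^{3/2}).
$$
We conclude that
$$
E_{\rm c}(v)\le\frac{b^2Z}8\Big(1-\frac{2Z}\pi\Big)+o(k_F^{3/2})\le-ck_F^{3/2}.
$$
∎

## Appendix A. Number Theoretical Estimates

### A.1 Points in an Annulus

We use the following special case of Shiu's theorem [Shi80, Theorem 1]. Let $f\ge0$ be multiplicative and bounded by the divisor function, and let $0<\beta<1/2$. Then, for $x\ge2$ and $x^\beta<y\le x$,
$$
\sum_{x-y<n\le x}f(n)\le C_\beta\frac y{\log x}\exp\Big(\sum_{p\le x,\ p\text{ prime}}\frac{f(p)}p\Big).
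$$

**Lemma A.1.** *(a) For all $E>0$, $|\{p:e(p)\le E\}|\le CE$.*

*(b) We have $\sup_s\sum_{r\ne s}\frac1{|r-s|e(r)}\le C$ and $\sum_{k\ne0}\frac{\chi_k}{|k|}\le Ck_F$.*

*Proof.* (a) The set is empty for $E<M$, and the bound is trivial for $E\ge k_F^2/4$. Otherwise apply Shiu's theorem with $x=k_F^2+E$, $y=3E$, $\beta=\varepsilon/3$ and $f(n)=\frac14|\{p:|p|^2=n\}|$. At odd primes, $f$ equals $2$ or $0$ according as $p\equiv1$ or $3\pmod4$. So the sum in the exponent is $\log\log x+O(1)$.

(b) By (a), $\sum_{r\ne s,\,e(r)\le E}|r-s|^{-1}\le C\sqrt E$. Summation over dyadic $E\ge1$ bounds the first expression by $C\sum_EE^{-1/2}$. The second expression equals
$$
2\sum_{s\in B_F}\sum_{r\notin B_F}\frac1{|r-s|(e(r)+e(s))}\le C\sum_E\frac{\min\{E,N\}}{\sqrt E}\le Ck_F.
$$
∎

### A.2 Sums over a Lune

Fix $k\ne0$, and put $g=\gcd(k_1,k_2)$ and $\ell=g/|k|\le1$. A *row* is a coset of $\mathbb Zk$ in $\mathbb Z^2$. Its coordinate $y$ perpendicular to $k$, which we call its height, lies in $\ell\mathbb Z$. There are $g$ rows of each height. So an interval of length $w$ contains the heights of at most $|k|(w+1)$ rows.

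Put $r(y)=\sqrt{k_F^2-y^2}$. By convexity, a row contains at most one point of $L_k$. It contains exactly one if $2r(y)>|k|$. For that point $p$, the coordinate of $p-k$ along $k$ lies in $[r-|k|,r)$. Hence
$$
\big||p|^2-|p-k|^2-2|k|r(y)\big|\le|k|^2,\qquad0\le\lambda_{k,p}-\big(|p|^2-|p-k|^2\big)\le2M. \tag{A.1}
$$

**Lemma A.2.** *(a) We have $|L_k|\le Ck_F|k|$. If $|k|\le k_F$, then also $|L_k|\ge ck_F|k|$.*

*(b) For all $E>0$,*
$$
|\{p\in L_k:\lambda_{k,p}\le E\}|\le C\min\Big\{E,\;|k|^2+\frac{E^2}{k_F|k|}\Big\}.
$$

*(c) The bound (2.3) holds, and*
$$
\sum_{\lambda_{k,p}\le k_F/M}\frac1{\lambda_{k,p}}\le\frac{C|k|^2}M,\qquad\sum_{p,q\in L_k}\frac1{\lambda_{k,p}+\lambda_{k,q}}\le C|L_k|.
$$

*Proof.* Part (a) follows by counting rows.

In (b), the bound $CE$ is Lemma A.1(a). For $|k|\ge k_F$, the other bound follows from $|L_k|\le N$. For $|k|<k_F$, (A.1) gives $2r(y)\le E/|k|+|k|$. Since $k_F-|y|\le r(y)^2/k_F$, counting rows gives the claim.

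For (c), sum (b) over dyadic $E$. For $|k|\le k_F$ we have $M\le\lambda_{k,p}\le Ck_F|k|$, which gives $\chi_k\le C\log(2+|k|)$. For $|k|>k_F$ we use the bound $\min\{CE,N\}$ instead. The second bound follows from the same dyadic sum over $M\le E\le2k_F/M$. The double sum is at most
$$
2\sum_p\frac{|\{q:\lambda_{k,q}\le\lambda_{k,p}\}|}{\lambda_{k,p}}\le C|L_k|.
$$
∎

**Lemma A.3.** *For all $k\ne0$, $\int_0^\infty|\chi_k(\nu)-\chi_k^{\rm c}(\nu)|\,d\nu\le C|k|^2M$. For fixed $k$, $\chi_k\to\pi$ as $k_F\to\infty$.*

*Proof.* With $\lambda^{\rm c}(y)=2|k|r(y)$, the substitution $y=k_F\sin\theta$ shows that
$$
\chi_k^{\rm c}(\nu)=2|k|\int_{-k_F}^{k_F}\frac{\lambda^{\rm c}(y)}{\lambda^{\rm c}(y)^2+\nu^2}\,dy.
$$
Enumerate the rows by $j\in\mathbb Z$ so that their heights are $y_j=\ell\lfloor j/g\rfloor$. Assign to row $j$ the interval $I_j=[j/|k|,(j+1)/|k|)$. Then $|y-y_j|\le1$ on $I_j$.

Call a row *good* if $\delta_j:=k_F-|y_j|\ge4|k|$. At most $C|k|^2$ other rows contribute to $\chi_k$ or $\chi_k^{\rm c}$. Each contributes at most $\pi$ to the $\nu$-integral of either function.

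A good row has $r(y_j)\ge\sqrt{k_F\delta_j}\ge4|k|$, so it contains a point $p\in L_k$. By (A.1), for $y\in I_j$,
$$
\Big|\log\frac{\lambda_{k,p}}{\lambda^{\rm c}(y)}\Big|\le C\Big(\frac1{\delta_j}+\frac{|k|+M}{r(y_j)}\Big).
$$
The sum of the right side over the good rows is at most $C|k|(\log k_F+|k|+M)\le C|k|^2M$. The first claim now follows from
$$
\int_0^\infty\Big|\frac\lambda{\lambda^2+\nu^2}-\frac{\lambda'}{\lambda'^2+\nu^2}\Big|\,d\nu\le\frac\pi2\Big|\log\frac\lambda{\lambda'}\Big|.
$$

Now fix $k$ and take $\nu=0$. On good rows both energies exceed $ck_F^{1/2}$, so these rows contribute $O(Mk_F^{-1/2})$ to $\chi_k-\chi_k^{\rm c}(0)$. The other rows contribute $O(M^{-1})$. Finally, $\chi_k^{\rm c}(0)=\pi$. ∎

### A.3 Points in Annulus Intersections

Part (a) below plays the role of the annulus intersection estimate in [CL26].

**Lemma A.4.** *(a) For $k\ne0$ and $1\le E\le k_F$,*
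$$
|\{p:e(p)\le E,\ e(p-k)\le E\}|\le C\sqrt E\,\big(1+E^2/k_F\big).
$$

*(b) For fixed $k\ne0$, $\omega(q)=|q|^2-|q-k|^2$ and $\nu=k_F^{11/20}$,*
$$
\sum_{|\omega(q)|\le\nu}\frac1{\max\{e(q),e(q-k)\}}\longrightarrow0\qquad(k_F\to\infty).
$$

*Proof.* (a) Let $x$ and $y$ be the coordinates of $p-k/2$ along and perpendicular to $k$. The difference and the sum of the two conditions give
$$
|x|\le\frac E{|k|},\qquad\Big|y^2-k_F^2+\frac{|k|^2}4\Big|\le\Delta:=E+\frac{E^2}{|k|^2}.
$$
If $|k|\ge k_F$, the points lie in two rectangles with sides $2$ and $C\sqrt E$.

If $|k|<k_F$, then $|y|$ lies in an interval of length $C\Delta/k_F$. For $|k|\ge\sqrt E$, this again gives two rectangles with sides $C$ and $2\sqrt E$. For $|k|<\sqrt E$, the coordinate $y\in\ell\mathbb Z$ takes at most $C(1+|k|\Delta/k_F)\le C(1+E^2/k_F)$ values. Each line of constant $y$ contains at most $C\sqrt E$ lattice points with $e\le E$.

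(b) Decompose the sum dyadically according to the size $E\ge M$ of the denominator. By (a), the range $E\le k_F^{3/5}$ contributes at most $C(M^{-1/2}+k_F^{-1/10})$.

For larger $E$, note that $\omega$ takes at most $2\nu+1$ integer values. Each value determines a line at distance less than $k_F/2$ from the origin. Such a line contains at most $C(1+E/k_F)$ lattice points with $e\le E$, and at most $C\sqrt E$ when $E\ge k_F^2$. This range therefore contributes at most $C\nu(k_F^{-3/5}+k_F^{-1}\log k_F)$, which tends to zero. ∎
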